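\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Almost Tight Compactly Supported Shearlet Frames]
{Compactly Supported Shearlet Frames\\ Can Be Almost Tight, but Not Tight}
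\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kittipoom, Kutyniok, and Lim constructed cone-adapted shearlet frames for $L^2(\R^2)$ with
compactly supported generators and estimated the ratio $B/A$ of their frame bounds. This left open
how small the ratio can be, and in particular whether such a frame can be tight.

We show that the infimum of $B/A$ is $1$ and that it is not attained. We first construct smooth,
separable, compactly supported shearlets whose frame bounds are arbitrarily close to $1$ and which
give almost optimally sparse approximations of cartoon-like images. We then bound $B/A-1$ from
below by a power of the sampling constants. For the scaling matrix $\diag(4,2)$ and a freely chosen
low pass lattice, the two estimates have the same order. Finally, we prove that the cones are not
the only obstruction: finitely many continuous, compactly supported generators never give a tight
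frame or a pair of dual frames, even if the shearlets near the diagonals are reweighted or removed,
or if all scales and shears are used.
\end{abstract}

\keywords{Compact support, dual frames, frame bounds, shearlets, sparse approximation, tight frames}
\subjclass[2020]{Primary 42C40; Secondary 42C15}

\maketitle

\section{Introduction}

Much of the success of wavelets rests on the fact that two desirable properties can be had at once.
By the work of Daubechies \cite{Dau88}, a wavelet of any finite smoothness can have compact support
and still generate an orthonormal basis. A function is then analyzed locally, and it is recovered
from its coefficients by the same local building blocks.

For bivariate functions with curved edges, wavelets are outperformed by systems with parabolic
scaling, such as curvelets \cite{CD04} and shearlets \cite{GKL06,GL07}. For discrete shearlet
systems the two properties have been available only separately. The known tight frames are
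band-limited, and the known compactly supported frames are not tight. The goal of this paper is to
determine how far compact support and tightness can be combined.

\subsection{Shearlet Systems and Their Frame Bounds}

A shearlet system arises from a few generators by parabolic scaling, shearing, and translation.
In the cone-adapted version, one family covers a horizontal cone in the frequency plane, a second
covers a vertical cone, and the translates of a low pass function cover the center. The two cones
meet along the diagonals, which we call the \emph{seams}. In the group-based version, a single
family with all scales and shears covers the whole plane.

If such a system has frame bounds $A$ and $B$, then synthesis with the system itself, suitably
normalized, reconstructs every function with relative error at most $(B-A)/(B+A)$. The same number
is the convergence factor of the frame algorithm. Hence one wants $B/A$ to be close to $1$. Failing
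tightness, one would like a dual frame which is again a compactly supported shearlet system.

\subsection{Previous Work on Shearlet Constructions}

The band-limited Parseval frames of \cite{GKL06} handle the seams by projecting the shearlets onto
their cones. Guo and Labate \cite{GL13} and Han and Zhuang \cite{HZ15} later obtained smooth
band-limited tight frames by modifying the elements.

Compactly supported cone-adapted frames were constructed by Kittipoom, Kutyniok, and Lim
\cite[Thms.~4.7 and 4.9]{KKL12}, and their sparsity rests on \cite{KL11}. The best estimate
tabulated in \cite{KKL12} is $B/A\le 28.07$ for one cone, with about twice this value for the whole
plane. Lim \cite{Lim13} improved the frame bounds in the digital setting by using nonseparable
generators. Kutyniok and Lim \cite{KL16} found a modified compactly supported system with a dual in
closed form, although this dual is not a system of the same kind. Compactly supported
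curvelet-type frames can be obtained by perturbing band-limited ones \cite{RN12}. To reach a ratio
near $1$ in this way, one needs a nearly tight system to start from, and the classical shearlets
provide one on the whole plane only after projection. The trade-off between compact support and
tightness is discussed in \cite{KLL12}, where it is noted that the known tight constructions do not
apply to compactly supported generators.

We know of two negative results. Houska \cite{Hou12} showed that two natural notions of shearlet
multiresolution analysis admit no well-behaved scaling functions. Grohs \cite{Gro11} proved, under
moment and decay assumptions, that the \emph{continuous} cone-adapted system with shear range
$[-2,2]$ is not tight, and he remarked that the argument extends to duals. His proof uses that the
two families overlap in a whole sector. In a discrete system the angle of overlap shrinks with the
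scale, and a reweighting of the elements at the seams is a natural remedy.

\subsection{Our Contribution}

We have three main results. They are stated for all parabolic scaling matrices
$\diag(a,\sqrt a)$, which includes the two customary choices $a=2$ and $a=4$.

Firstly, Theorem \ref{theo:almost} gives cone-adapted frames for $L^2(\R^2)$ with bounds
arbitrarily close to $1$. They are generated by one low pass function and one separable shearlet,
both of class $C^\infty$ and supported in the unit square. No projections or weights are used, and
the approximation rate of \cite{KKL12} is retained (Corollary \ref{cor:sparse}).

Secondly, Theorem \ref{theo:lower} shows that a system of the form considered in \cite{KKL12} is
never a tight frame for $L^2(\R^2)$, whatever its generators, and it quantifies this. Let
$c_2\le c_1$ be small sampling constants. Then the infimum over all such frames with generators
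supported in the unit square satisfies
\begin{equation}\label{eq:summary}
1+C^{-1}(c_1c_2)^{1/3}\ \le\ \inf \frac BA\ \le\ 1+Cc_1^{1/4}.
\end{equation}
If $a=4$, $c_1=c_2=c$, and the low pass lattice may be chosen freely, then $\inf B/A-1$ has the
exact order $c$.

Thirdly, Theorem \ref{theo:nodual} identifies an obstruction caused by compact support itself.
Finitely many continuous, compactly supported shearlets never generate a tight frame or a dual
pair. This holds for reweighted seams, for a single cone, and for the group-based system. For the
cone-adapted systems of \cite{KKL12}, continuity is not needed. The reason is that restricting a
shearlet expansion to a line gives a wavelet expansion of the nonlocal operator
$\sqrt{-d^2/dx^2}$, which finitely many compactly supported wavelets cannot provide.

We do not determine the exact exponent in \eqref{eq:summary}. Nor do we treat families whose
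generators vary with the scale and the shear.

\subsection{Outline}

Section \ref{sec:systems} introduces the systems we study. Section \ref{sec:general} contains a
sufficient condition for the frame property and a reduction to the group-based system. In Section
\ref{sec:compact} we construct the almost tight frames and derive the two negative results. The
more technical proofs are collected in Section \ref{sec:proofs}.

\section{Cone-Adapted Shearlet Systems and Their Variants}\label{sec:systems}

\subsection{Cone-Adapted Shearlets}

Throughout, $a>1$ and $b=\sqrt a$. We write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$, and
$\mathring f(u,y)$ for the Fourier transform in the first variable only. Further,
$T_xf=f(\cdot-x)$ and $P(x_1,x_2)=(x_2,x_1)$. The \emph{unit square} is $[-\frac12,\frac12]^2$.
Given sampling constants $c_0,c_1,c_2>0$, put
\[
A_a=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
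S_k=\begin{pmatrix}1&k\\0&1\end{pmatrix},\qquad
M_c=\begin{pmatrix}c_1&0\\0&c_2\end{pmatrix},
\]
and
\[
\psi_{j,k,m}(x)=a^{3j/4}\psi(S_{-k}A_a^jx-M_cm).
\]
This notation is also used for nonintegral parameters.

We allow each generator to be an $L$-tuple $\psi=(\psi^1,\dots,\psi^L)$ of functions in
$L^2(\R^2)$, with $L$ finite. The index $\ell$ is usually suppressed. Thus every sum over the
elements of a system includes a sum over $\ell$, and $|\hat\psi|^2=\sum_\ell|\hat\psi^\ell|^2$.

\begin{definition}\label{def:SH}
The \emph{cone-adapted shearlet system} $\SH(\phi,\psi,\tilde\psi)$ consists of the functions
\[
\phi(\cdot-c_0m),\qquad \psi_{j,k,m},\qquad \tilde\psi_{j,k,m}\circ P,
\]
where $m\in\Z^2$ and $j,k$ are integers with $j\ge0$ and $|k|\le\lceil b^j\rceil$. It is called
\emph{regular} if $c_0=c_1$.
\end{definition}

The regular systems with $a=2$ and $L=1$ are exactly those of \cite[Def.~2.2]{KKL12}, whose third
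generator is our $\tilde\psi\circ P$.

\subsection{Class of Modified Shearlet Systems}

We next allow for other treatments of the seams. A \emph{weight} is a family $w_{j,k}\in[0,1]$,
$j\ge0$, $k\in\Z$, such that for some $C_w\ge1$ we have $w_{j,k}=1$ if $|k|\le b^j/C_w$ and
$w_{j,k}=0$ if $|k|>C_wb^j$. Let
\[
\cC=\{\xi:|\xi_1|\ge1,\ |\xi_2|\le|\xi_1|\},\qquad
L^2(\cC)=\{f\in L^2(\R^2):\supp\hat f\subseteq\cC\}.
\]

\begin{definition}\label{def:types}
Let $w$ and $\tilde w$ be weights. We consider three types of systems, each with a space $H$.
\begin{itemize}
\item[(S1)] The functions $\phi(\cdot-c_0m)$, $w_{j,k}\psi_{j,k,m}$, and
$\tilde w_{j,k}\tilde\psi_{j,k,m}\circ P$, with $H=L^2(\R^2)$.
\item[(S2)] The functions $w_{j,k}\psi_{j,k,m}$ alone, with $H=L^2(\cC)$.
\item[(S3)] The \emph{full system} $\cF(\psi)=\{\psi_{j,k,m}:j,k\in\Z,\ m\in\Z^2\}$, with
$H=L^2(\R^2)$.
\end{itemize}
\end{definition}

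Definition \ref{def:SH} is a special case of (S1). A system $(\psi_\lambda)$ is a \emph{frame} with
bounds $0<A\le B$ if
\[
A\|f\|^2\le\sum_\lambda|\ip f{\psi_\lambda}|^2\le B\|f\|^2\qquad\text{for all }f\in H,
\]
and a \emph{Bessel system} if the upper inequality holds. Two Bessel systems $(\psi_\lambda)$ and
$(\gamma_\lambda)$ which differ only in their generators form a \emph{dual pair} if
$\ip fh=\sum_\lambda\ip f{\psi_\lambda}\ip{\gamma_\lambda}h$ for all $f,h\in H$. A frame is
\emph{tight} if one can take $A=B$. It then forms a dual pair with a multiple of itself.

\section{General Conditions for Shearlet Frames}\label{sec:general}

\subsection{Covering Properties}

We recall three standard facts (see, e.g., \cite{HLW02}). Let $\Gamma$ be a lattice in $\R$ or
$\R^2$ with covolume $d$ and dual lattice $\Gamma^*$, and let $f,h,\theta,\vartheta\in L^2$. If
every coset of $\Gamma^*$ meets $\{\hat f\hat\theta\ne0\}$ in at most $\nu$ points, then
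\begin{equation}\label{eq:nu}
\sum_{t\in\Gamma}|\ip f{T_t\theta}|^2\le\frac\nu d\int|\hat f\hat\theta|^2,
\end{equation}
with equality if $\nu=1$. Writing $\mathbb M_x$ for the mean value over large cubes, we always have
\begin{equation}\label{eq:mean}
\mathbb M_x\sum_{t\in\Gamma}|\ip{T_xf}{T_t\theta}|^2=\frac1d\int|\hat f\hat\theta|^2.
\end{equation}
If $\hat f$ and $\hat h$ are bounded and compactly supported, then
\begin{equation}\label{eq:trig}
\sum_{t\in\Gamma}\ip{T_xf}{T_t\theta}\ip{T_t\vartheta}{T_xh}
=\frac1d\sum_{\alpha\in\Gamma^*}e^{2\pi i\alpha\cdot x}
\int\hat f(\xi)\overline{\hat h(\xi+\alpha)}\,\overline{\hat\theta(\xi)}\,
\hat\vartheta(\xi+\alpha)\,d\xi,
\end{equation}
and the right-hand side is a trigonometric polynomial.

For $\theta=\psi_{j,k,0}$ the relevant lattice is $A_a^{-j}S_kM_c\Z^2$, and
\[
\frac{|\hat\theta(\xi)|^2}{d}=\frac{|\hat\psi(S_k^TA_a^{-j}\xi)|^2}{c_1c_2},\qquad
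S_k^TA_a^{-j}\xi=(a^{-j}\xi_1,\ b^{-j}\xi_2+ka^{-j}\xi_1).
\]
With $\Sigma[G](\xi)=\sum_{j\ge0}\sum_{|k|\le\lceil b^j\rceil}G(S_k^TA_a^{-j}\xi)$, the
\emph{Calder\'on function} of $\SH(\phi,\psi,\tilde\psi)$ is
\[
\Theta=\frac{|\hat\phi|^2}{c_0^2}
+\frac{\Sigma[|\hat\psi|^2]+\Sigma[|\hat{\tilde\psi}|^2]\circ P}{c_1c_2}.
\]
Finally, we put $Q_{j,k}(f)=\sum_{m\in\Z^2}|\ip f{\psi_{j,k,m}}|^2$, and we define $\tilde Q_{j,k}$
by the same formula with $\tilde\psi$ in place of $\psi$.

\subsection{Sufficient Condition}

For $n\in\Z^2$, let $\Theta_n$ be the Calder\'on function obtained after restricting $\hat\phi$ to
the tile $c_0^{-1}(n+[-\frac12,\frac12)^2)$, and $\hat\psi$ and $\hat{\tilde\psi}$ to the tile
$M_c^{-1}(n+[-\frac12,\frac12)^2)$. The following is a convenient variant of the classical
criterion of Daubechies, which is also the basis of \cite{KKL12}.

\begin{proposition}\label{prop:sufficient}
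Let $\rho<\frac13$. If $\|\Theta-1\|_\infty\le\rho$ and
$\sum_{n\ne0}\|\Theta_n\|_\infty^{1/2}\le\rho$, then $\SH(\phi,\psi,\tilde\psi)$ is a frame with
bounds $(1-3\rho)^2$ and $(1+3\rho)^2$.
\end{proposition}

\begin{proof}
The coefficient sequence of $f$ is the sum of its coefficient sequences for the restricted
generators. By \eqref{eq:nu} with $\nu=1$, the $n$th of these has $\ell^2$-norm
$\|\Theta_n^{1/2}\hat f\|$. Since $\Theta=\sum_n\Theta_n$, we have
$|\Theta_0^{1/2}-1|\le\rho+\rho^2\le2\rho$. The triangle inequality in $\ell^2$ finishes the proof.
\end{proof}

\subsection{Necessary Conditions}

Our necessary conditions use the almost periodic function method of \cite{Lau02,HLW02}. Recall that
a uniform limit of trigonometric polynomials is almost periodic, and that a nonnegative almost
periodic function with mean zero vanishes. Let $\cD$ be the dense set of all $f\in L^2(\R^2)$ such
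that $\hat f$ is bounded and has compact support in $\{\xi_1\xi_2\ne0\}$. To a generator $\psi$ we
attach the measure
\[
d\mu_\psi(u,v)=\frac{|\hat\psi(u,v)|^2}{2c_1c_2\,u^2\log a}\,du\,dv .
\]

\begin{lemma}\label{lem:uniform}
If $\mu_\psi$ is finite and $f\in\cD$, then $\sum_{j,k\in\Z}\sup_xQ_{j,k}(T_xf)<\infty$.
\end{lemma}

The next result passes to the full system by zooming in along the horizontal frequency axis. For
wavelets, a passage of this kind is due to Han \cite{Han12}; see \cite{HZ15} for sequences of
shearlet systems. No decay of the generators is assumed here. Both proofs are given in Subsection
\ref{subsec:proofs3}.

\begin{proposition}\label{prop:zoom}
Consider a system of type \textup{(S1)}, \textup{(S2)}, or \textup{(S3)} with Bessel bound $B$.
\begin{itemize}
\item[(i)] $\cF(\psi)$ has Bessel bound $B$, and $\mu_\psi(\R^2)\le B$.
\item[(ii)] If the system has lower frame bound $A$, then so does $\cF(\psi)$, and
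$\mu_\psi(\R^2)\ge A$. For a system as in Definition \ref{def:SH}, also $\Theta\ge A$ a.e.
\item[(iii)] If the system belongs to a dual pair, with $\gamma$ corresponding to $\psi$, then
$\cF(\psi)$ and $\cF(\gamma)$ form a dual pair.
\end{itemize}
For type \textup{(S1)}, the same statements hold for $\tilde\psi$.
\end{proposition}

\section{Compactly Supported Shearlet Frames}\label{sec:compact}

\subsection{Almost Tight Shearlet Frames for $L^2(\R^2)$}\label{subsec:almost}

At a seam the two cones overlap by a bounded number of shears. We make this overlap harmless by
using an angular window that is about $1/\eps$ shears wide. Such a window is not resolved at coarse
scales, and there the Calder\'on function is far from $1$. The key point is that the radial factor
can be chosen so that this error has one sign. The low pass function can then compensate for it.

Fix an integer $M\ge6$. In this subsection $L=1$, $\eps>0$ is small, and constants depend only on
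$a$, $M$, and the auxiliary functions $\eta,\beta,\chi,\kappa$, which are fixed once and for all.

\emph{The radial factor.} Let $\eta$ be the $M$th derivative of a real $C^\infty$ function
supported in $[-\frac1{2a},\frac1{2a}]$, normalized so that
\[
\Lambda(t)=\int_0^{|t|}|\hat\eta(s)|^2\,\frac{ds}{s^2}
\]
tends to $1$ as $t\to\infty$. Put
\[
W(u)=\Lambda(au)-\Lambda(u),\qquad g_1(u)=|u|W(u)=\int_1^a|\hat\eta(tu)|^2\,\frac{dt}{t^2}.
\]
Then $g_1$ is a nonnegative Schwartz function whose inverse Fourier transform is supported in
$[-1,1]$. By the factorization theorem of Boas and Kac \cite{BK45}, every such function equals
$|\hat\psi_1|^2$ for some $\psi_1\in L^2(\R)$ supported in $[-\frac12,\frac12]$. Since $g_1$ decays
rapidly, $\psi_1$ is smooth. Moreover $|\hat\psi_1(u)|\le C|u|^M$.

\emph{The angular factor.} Let $\beta\neq0$ and $\chi$ be real and even, with
$\hat\beta\in C_c^\infty(-\frac14,\frac14)$, $\chi\in C_c^\infty(-\frac12,\frac12)$, and $\chi=1$
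near $0$. Let $\psi_2$ be the function $\chi(y)\beta(y/\eps)$, normalized in $L^2(\R)$. Then
$g_2=|\hat\psi_2|^2$ is an even probability density. Every Schwartz seminorm of
$\chi(\eps\,\cdot)\beta-\beta$ is $O(\eps^n)$ for all $n$, and therefore
\begin{equation}\label{eq:g2}
g_2(v)\le\frac{C\eps}{(1+\eps|v|)^3},\qquad \|g_2'\|_1\le C\eps,\qquad
g_2(v)\le\frac C{v^{8}}\quad\text{for }|v|\ge\frac1{2\eps}.
\end{equation}

Replacing the sum over the shears by an integral leads to the functions
\[
I_j(\xi)=\int_{|b^jv-\xi_2|\le|\xi_1|}g_2(v)\,dv,\qquad
F(\xi)=\sum_{j\ge0}W(a^{-j}\xi_1)I_j(\xi),\qquad \Delta=1-F-F\circ P .
\]
The following lemma is proved in Subsection \ref{subsec:proofDelta}.

\begin{lemma}\label{lem:Delta}
There is a constant $C_1$ such that
\begin{itemize}
\item[(i)] $|\Sigma[g_1\otimes g_2]-F|\le C_1\eps$,
\item[(ii)] $\Delta$ has Lipschitz constant at most $C_1\eps$,
\item[(iii)] $0\le\Delta(\xi)\le\min\{1,\,C_1\eps^{-1}\|\xi\|_\infty^{-1/2}\}$.
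\end{itemize}
\end{lemma}

\emph{The generators.} Put $q=\max\{\Delta-2C_1\eps,0\}^{1/2}$. By (iii), $q$ vanishes for
$\|\xi\|_\infty\ge\eps^{-4}/4$. Let $\kappa\ge0$ be a Schwartz function with integral $1$ whose
inverse Fourier transform is supported in the unit square, and define
\begin{equation}\label{eq:generators}
\hat\phi=c_0\,q*\kappa,\qquad \psi(x)=\sqrt{c_1c_2}\,\psi_1(x_1)\psi_2(x_2).
\end{equation}
Both $\phi$ and $\psi$ are of class $C^\infty$ and supported in the unit square.

\begin{theorem}\label{theo:almost}
There are $\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$, $c_0\le\eps^4$, and
$c_1,c_2\le\eps$, then the system $\SH(\phi,\psi,\psi)$ generated by \eqref{eq:generators} is a
frame for $L^2(\R^2)$ with bounds $1-C\eps$ and $1+C\eps$.
\end{theorem}

\begin{proof}
We verify the hypotheses of Proposition \ref{prop:sufficient} with $\rho=C\eps$. The function $q^2$
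has Lipschitz constant at most $C_1\eps$, so Jensen's inequality gives
$(q*\kappa)^2\le q^2*\kappa\le q^2+C\eps$. From
\[
q(\xi)\bigl(q(\xi)-q(\xi')\bigr)\le|q(\xi)^2-q(\xi')^2|
\]
we get $q\cdot(q*\kappa)\ge q^2-C\eps$, and hence
$(q*\kappa)^2\ge2q\cdot(q*\kappa)-q^2\ge q^2-2C\eps$. Since $\Delta\ge0$, we also have
$|q^2-\Delta|\le2C_1\eps$. Together with Lemma \ref{lem:Delta}(i), this yields
$|\Theta-1|\le C\eps$.

Now let $n\ne0$. On the $n$th tile for $\hat\psi$ we have $|u|\ge|n_1|/(2\eps)$ and
$|v|\ge|n_2|/(2\eps)$. We claim that there
\[
g_1(u)g_2(v)\le C\eps^5|n|^{-6}E(u,v),\qquad\text{where }E(u,v)=\frac{u^2}{(1+u^2)^2(1+v^2)}.
\]
If $|n_2|\ge|n_1|$, this follows from the last estimate in \eqref{eq:g2}. Otherwise it follows from
the rapid decay of $g_1$ and from $g_2(v)\le C\eps^{-1}(1+v^2)^{-1}$. Since
$\sum_{k\in\Z}(1+(v+ku)^2)^{-1}\le1+\pi/|u|$, the function $\Sigma[E]$ is bounded. The $n$th tile for
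$\hat\phi$ has distance at least $\|n\|_\infty\eps^{-4}/4$ from the support of $q$, so
$q*\kappa\le C(\eps^4/|n|)^3$ on this tile. Thus $\|\Theta_n\|_\infty^{1/2}\le C\eps^{5/2}|n|^{-3}$,
and summation over $n$ completes the proof.
\end{proof}

For regular systems with $c_2\le c_1$, the choice $\eps=c_1^{1/4}$ gives the upper estimate in
\eqref{eq:summary}.

\subsection{Sparse Approximation}

Let $\mathcal E^2(\nu)$ be the class of cartoon-like images from \cite{CD04,KKL12}. Its elements
are $C^2$ apart from a jump along the boundary of a star-shaped set, whose radius function has
second derivative bounded by $\nu$. Let $f_N$ be obtained from the $N$ largest frame coefficients of
$f$ by synthesis with the canonical dual frame.

\begin{corollary}\label{cor:sparse}
For $a=2$ and $c_0=c_1$, the frames of Theorem \ref{theo:almost} satisfy
$\|f-f_N\|^2=O(N^{-2}(\log N)^3)$ for all $f\in\mathcal E^2(\nu)$.
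\end{corollary}

\begin{proof}
We use the theorem of \cite{KL11} in the form \cite[Thm.~4.10]{KKL12}. It gives this rate for a
compactly supported frame $\SH(\phi,\psi,\psi)$ provided that, for some $H_0\in L^1(\R)$,
\[
|\hat\psi(\xi)|\le C\min\{1,|\xi_1|^6\}\min\{1,|\xi_1|^{-4}\}\min\{1,|\xi_2|^{-4}\},\qquad
|\partial_2\hat\psi(\xi)|\le\frac{H_0(\xi_1)}{(1+|\xi_2/\xi_1|)^{4}}.
\]
Here $\hat\psi_1$ and $\hat\psi_2$ are Schwartz functions and $|\hat\psi_1(u)|\le C|u|^6$. Hence
both conditions hold, with $H_0$ a multiple of $|\hat\psi_1(u)|(1+1/|u|)^4$.
\end{proof}

\subsection{Lower Estimates for the Ratio of the Frame Bounds}\label{subsec:lower}

We now show that the overlap at the seams can never be compensated exactly.

\begin{theorem}\label{theo:lower}
Let $\SH(\phi,\psi,\tilde\psi)$ be a frame for $L^2(\R^2)$ with bounds $A$ and $B$.
\begin{itemize}
\item[(i)] We have $B>A$.
\item[(ii)] If $\psi$ and $\tilde\psi$ are supported in the unit square and $c_0,c_1,c_2\le1$, then,
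with $C$ depending only on $a$,
\[
\frac BA\ge1+\frac1C\min\Bigl\{\Bigl(\frac{c_1c_2}L\Bigr)^{1/3},\Bigl(\frac{c_0^2}L\Bigr)^{1/4}\Bigr\}.
\]
\item[(iii)] If $\psi$ is supported in the unit square and $b$ is an integer, then
\[
\frac BA\ge1+\frac{c_2\log a}{32L}.
\]
\end{itemize}
\end{theorem}

Part (i) holds for arbitrary generators in $L^2$. It does not conflict with
\cite{GKL06,GL13,HZ15}, where the elements are projected or modified. Part (ii) contains the lower
estimate in \eqref{eq:summary}. Part (iii) shows that the order $\eps$ in Theorem
\ref{theo:almost} is optimal for integral $b$, however small $c_0$ and $c_1$ are chosen.

The proof rests on zooming in along the seams. Let $R=\diag(-1,1)$ and
\[
\cQ_{j,k}(f)=Q_{j,k}(f)+Q_{j,k}(f(-\,\cdot))+\tilde Q_{j,k}(f(R\,\cdot))+\tilde Q_{j,k}(f(-R\,\cdot)).
\]

\begin{lemma}\label{lem:seam}
Let $\SH(\phi,\psi,\tilde\psi)$ have Bessel bound $B$. Then there are $\delta_j\in[0,1]$, all equal
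to $0$ if $b$ is an integer, such that for all $f\in L^2(\R^2)$,
\begin{equation}\label{eq:seam}
\sum_{j\in\Z}\sum_{n\ge0}\bigl(\cQ_{j,\delta_j-n}(f)+\cQ_{j,n-\delta_j}(f)\bigr)\le4B\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose a sequence $J\to\infty$ along which $\lceil b^{j+J}\rceil-b^{j+J}$ has a limit $\delta_j$ for
every $j\in\Z$. Fix $\sigma=\pm1$, let $V_J=A_a^JS_{-\sigma}$, and define the unitary operator
$U_Jf=a^{3J/4}f\circ V_J$. Then $U_J\psi_{j,k,m}=\psi_{j+J,\,k+\sigma b^{j+J},\,m}$. Hence, for fixed
$j$ and $n\ge0$ and for large $J$, the system contains $U_J\psi_{j,k,m}$ and
$(U_J\tilde\psi_{j,k,m})\circ P$ with $k=\sigma(\lceil b^{j+J}\rceil-b^{j+J}-n)$. The corresponding
coefficients of $U_Jf$ are $\ip f{\psi_{j,k,m}}$ and $\ip{f\circ V_JPV_J^{-1}}{\tilde\psi_{j,k,m}}$,
and
\[
V_JPV_J^{-1}=\begin{pmatrix}-\sigma&0\\ b^{-J}&\sigma\end{pmatrix}\longrightarrow\sigma R .
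\]
The action of $GL_2(\R)$ on $L^2(\R^2)$ is strongly continuous, so Fatou's lemma gives
\[
\sum_{j\in\Z}\sum_{n\ge0}\bigl(Q_{j,\sigma(\delta_j-n)}(f)
+\tilde Q_{j,\sigma(\delta_j-n)}(f(\sigma R\,\cdot))\bigr)\le B\|f\|^2 .
\]
Now add these inequalities for $f$ and $f(-\,\cdot)$ and for both signs $\sigma$.
\end{proof}

If all $\delta_j$ vanish, then \eqref{eq:seam} counts every integer shear once and the shear $0$
twice. Proposition \ref{prop:zoom}(ii) then implies
\begin{equation}\label{eq:oneshear}
Q_{0,0}(f)\le4(B-A)\|f\|^2 ,
\end{equation}
which already excludes $A=B$. In general the two half-lattices of shears in \eqref{eq:seam} are
misaligned, and an averaging is needed. We carry this out in Subsection \ref{subsec:prooflower}.

\subsection{Nonexistence of Tight Frames and Dual Pairs}\label{subsec:nodual}

Systems of types (S2) and (S3) have no seams, and band-limited tight frames of these types do exist
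\cite{GKL06}. The next theorem therefore requires a different mechanism. It makes no assumption on
the low pass generators or on those of the vertical cone.

\begin{theorem}\label{theo:nodual}
Let $\psi$ and $\gamma$ be compactly supported. Two systems with the horizontal generators $\psi$
and $\gamma$ do not form a dual pair in either of the following cases.
\begin{itemize}
\item[(a)] The type is \textup{(S1)}, \textup{(S2)}, or \textup{(S3)}, and $\psi$ and $\gamma$ are
continuous.
\item[(b)] We have $a=2$, and the type is \textup{(S2)}, or \textup{(S1)} with $c_0=c_1$.
\end{itemize}
In particular, there is no compactly supported tight frame in these cases.
\end{theorem}

For (a) we restrict the full system to the line $x_2=0$, on which all shears act trivially. The
result is the following identity, proved in Subsection \ref{subsec:prooftrace}.

\begin{proposition}\label{prop:trace}
Let $\psi$ and $\gamma$ be continuous and compactly supported, and suppose that $\cF(\psi)$ and
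$\cF(\gamma)$ form a dual pair. For $x\in\R$ put
\[
\theta_{j,m}(x)=a^j\psi(a^jx-c_1m_1,-c_2m_2),\qquad
\vartheta_{j,m}(x)=a^j\gamma(a^jx-c_1m_1,-c_2m_2).
\]
Then, for all $\varphi_1,\varphi_2\in C_c^\infty(\R)$,
\begin{equation}\label{eq:trace}
\sum_{j\in\Z}\sum_{m\in\Z^2}\ip{\varphi_1}{\theta_{j,m}}\ip{\vartheta_{j,m}}{\varphi_2}
=\int_\R|u|\,\hat\varphi_1(u)\overline{\hat\varphi_2(u)}\,du .
\end{equation}
\end{proposition}

The kernel of the right-hand side is $-(2\pi^2)^{-1}(x-x')^{-2}$ off the diagonal. This kernel cannot
be approximated at a geometric rate by kernels of low rank, much as $|x|$ cannot be approximated at
a geometric rate by rational functions \cite{New64}. We need the following elementary version.

\begin{lemma}\label{lem:rank}
For $j\le j_0$, let $K_j$ be a kernel of rank at most $d$ on $[1,\infty)^2$ with $|K_j|\le Ca^{2j}$.
Then $\sum_{j\le j_0}K_j(x,x')$ is not identically equal to $(x+x')^{-2}$.
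\end{lemma}

\begin{proof}
Suppose it is. Let $s=(\log a)/(2d)$ and $x_r=e^{sr}$ for $0\le r\le nd$, and consider the matrix
\[
\mathbf K_{r,r'}=\frac1{(x_r+x_{r'})^2}=\frac{\sech^2(s(r-r')/2)}{4x_rx_{r'}} .
\]
The terms with $j_0-n<j\le j_0$ contribute a matrix of rank at most $nd$, which annihilates some
unit vector $\mathbf e$. Hence $\ip{\mathbf K\mathbf e}{\mathbf e}\le C(nd+1)a^{-2n}$.

On the other hand, $\sech$ has a strictly positive Fourier transform, and so does $\sech^2$. By
Poisson summation, the Toeplitz matrix $\frac14\sech^2(s(r-r')/2)$ has a continuous and strictly
positive symbol. If $\lambda>0$ is the minimum of this symbol, then
\[
\ip{\mathbf K\mathbf e}{\mathbf e}\ge\lambda\sum_r|\mathbf e_r|^2x_r^{-2}\ge\lambda e^{-2snd}
=\lambda a^{-n}.
\]
As $\lambda$ does not depend on $n$, this is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:nodual}]
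Suppose that we have a dual pair. By Proposition \ref{prop:zoom}, $\cF(\psi)$ and $\cF(\gamma)$ also
form a dual pair.

(a) Let $\psi$ and $\gamma$ be supported in $[-X,X]^2$. For $x,x'>0$ put
\[
K_j(x,x')=-2\pi^2\sum_m\overline{\theta_{j,m}(-x)}\,\vartheta_{j,m}(x').
\]
A term can be nonzero only if $|c_1m_1|\le X$, $|c_2m_2|\le X$, and $a^j(x+x')\le2X$. So the ranks
of the $K_j$ are bounded, $|K_j|\le Ca^{2j}$, and $\sum_jK_j$ converges locally uniformly. Apply
\eqref{eq:trace} with $\varphi_1$ supported in $(-\infty,0)$ and $\varphi_2$ supported in
$(0,\infty)$. By continuity, $\sum_jK_j(x,x')=(x+x')^{-2}$ for all $x,x'>0$. On $[1,\infty)^2$ only
scales with $a^j\le X$ occur, and this contradicts Lemma \ref{lem:rank}.

(b) For $n\in\Z$, the function
\[
G_n(u,v)=\sum_{\ell=1}^L\overline{\hat\psi^\ell(u,v)}\,\hat\gamma^\ell(u,v+n/c_2)
\]
is integrable and real analytic. We first show that $G_n=0$ for $n\ne0$. Since $b=\sqrt2$, there is
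$\iota\in\{0,1\}$ for which $b^\iota c_1/c_2$ is irrational. Let $\alpha=(0,b^\iota n/c_2)$. In the
dual lattices of the low pass part and of the vertical cone, all second coordinates lie in
$c_1^{-1}\Z$, so none of these lattices contains $\alpha$. A horizontal dual lattice at scale $j$
contains $\alpha$ exactly if $j=\iota+2r$, where $r\ge0$ and $2^r$ divides $n$.

Apply the duality relation to $T_xf$ and $T_xh$, with $f,h\in\cD\cap L^2(\cC)$. By Lemma
\ref{lem:uniform} and Proposition \ref{prop:zoom}(i), the resulting series of trigonometric
polynomials \eqref{eq:trig} converges uniformly. Its sum is constant, so its coefficient at the
frequency $\alpha$ vanishes. Therefore
\[
\sum_{r\ge0,\ 2^r\mid n}\ \sum_kw_{\iota+2r,k}^2\,G_{n/2^r}(S_k^TA_a^{-\iota-2r}\xi)=0
\]
for almost all $\xi\in\cC\cap(\cC-\alpha)$. The sum is finite, so by analyticity it vanishes for all
$\xi$. By induction on $|n|$, only the terms with $r=0$ remain, that is,
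$\sum_kw_{\iota,k}^2G_n(u,v+ku)=0$. For almost every $u$, the Fourier transform of $G_n(u,\cdot)$ is
thus annihilated by a nonzero trigonometric polynomial. Hence $G_n=0$.

It follows that, for each $(u,v)$, the matrix
\[
\Bigl(\sum_{\ell=1}^L\overline{\hat\psi^\ell(u,v+n/c_2)}\,\hat\gamma^\ell(u,v+n'/c_2)\Bigr)_{n,n'=0}^L
\]
is diagonal. Its rank is at most $L$, so $\prod_{n=0}^LG_0(u,v+n/c_2)=0$, and analyticity gives
$G_0=0$. But the mean value of the duality relation for the full systems reads
\[
\|f\|^2=\frac1{c_1c_2}\sum_{j,k\in\Z}\int|\hat f(\xi)|^2G_0(S_k^TA_a^{-j}\xi)\,d\xi,\qquad f\in\cD,
\]
which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{theo:nodual} fails for countably many generators. Let $\psi\in C_c^\infty$ be real
with $\mu_\psi(\R^2)=1$. Plancherel's theorem gives the continuous reproducing formula
$\|f\|^2=\int_{\R^4}|\ip f{\psi_{\tau,s,t}}|^2\,d\tau\,ds\,dt$. We have
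$(\psi_{\tau,s,t})_{j,k,m}=\psi_{\tau+j,\,s+kb^\tau,\,t+Ym}$ with $Y=M_c^{-1}S_{-s}A_a^\tau M_c$.
These changes of parameters preserve measure, and the images of the bounded set
$\mathcal O=\{0\le\tau<1,\ 0\le s<b^\tau,\ t\in Y[0,1)^2\}$ tile $\R^4$. If $(o_\ell)$ is an
orthonormal basis of $L^2(\mathcal O)$, then the functions
$\psi^\ell=\int_{\mathcal O}o_\ell\,\psi_{\tau,s,t}\,d\tau\,ds\,dt$ therefore generate a tight frame
of type (S3). They are smooth and are supported in a common compact set.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Results from Section \ref{sec:general}}\label{subsec:proofs3}

\subsubsection{Proof of Lemma \ref{lem:uniform}}

Let $\hat f$ be supported in $\{1/r\le|\xi_1|\le r,\ |\xi_2|\le r\}$. The matrix $S_k^TA_a^{-j}$ maps
this set onto
\[
E_{j,k}=\{(u,v):1/r\le a^j|u|\le r,\ |v-ku|\le rb^{-j}\}.
\]
Counting along vertical lines shows that a coset of $M_c^{-1}\Z^2$ meets $E_{j,k}$ in at most
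$C(1+a^{-j})(1+b^{-j})$ points. By \eqref{eq:nu},
\[
\sup_xQ_{j,k}(T_xf)\le C(1+a^j)(1+b^j)\int_{E_{j,k}}|\hat\psi|^2 .
\]
A point $(u,v)$ lies in $E_{j,k}$ for boundedly many $j$, all with $a^j\le r/|u|$. For each of
these, there are at most $C(1+b^j)$ such $k$. So the sum over $j$ and $k$ is at most
$C\int(1+u^{-2})|\hat\psi|^2<\infty$. \qed

\subsubsection{Proof of Proposition \ref{prop:zoom}}

We begin with test functions that are also needed later. Let $\omega(z)=\pi^{-1}(1+z^2)^{-1}$ and
$\omega_N=N^{-1}\omega(\cdot/N)$ for $N>0$. Choose $e_N$ with
\[
|\hat e_N(\xi)|^2=\frac{\omega_N(\xi_2/\sqrt{|\xi_1|})}{2|\xi_1|^{3/2}\log a}
\quad\text{if }1\le|\xi_1|<a,
\]
and $\hat e_N(\xi)=0$ otherwise, so that $\|e_N\|=1$. We use the coordinates $p=\sqrt{|u|}$ and
$z=v/p$. By \eqref{eq:mean} and the substitution $\xi=(a^ju,b^j(v-ku))$, for all real $k$,
\begin{equation}\label{eq:eN}
\mathbb M_xQ_{j,k}(T_xe_N)=\int_{1\le a^j|u|<a}p\,\omega_N(z-kp\sgn u)\,d\mu_\psi .
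\end{equation}
Put $\Theta_\cF(\xi)=(c_1c_2)^{-1}\sum_{j,k\in\Z}|\hat\psi(S_k^TA_a^{-j}\xi)|^2$. Then
\begin{equation}\label{eq:adm}
\int|\hat e_N|^2\Theta_\cF=\int p\sum_{k\in\Z}\omega_N(z-kp)\,d\mu_\psi,\qquad
\Bigl|p\sum_{k\in\Z}\omega_N(z-kp)-1\Bigr|\le p\|\omega_N'\|_1\le\frac pN .
\end{equation}

For type (S3), only the statements about $\mu_\psi$ need proof. For the other types we use the
unitary operators $D_Jf=a^{3J/4}f\circ A_a^J$, which satisfy $D_J\psi_{j,k,m}=\psi_{j+J,k,m}$. If
$f\in\cD$ and $j,k$ are fixed, then $D_Jf\in\cD\cap L^2(\cC)$ and $w_{j+J,k}=1$ for large $J$. The
statements about $\tilde\psi$ follow from those about $\psi$ by composing the system with $P$.

(i) Testing with $D_Jf$ shows that every finite subsum of $\sum_{j,k\in\Z}Q_{j,k}(f)$ is at most
$B\|f\|^2$. By density, $\cF(\psi)$ has Bessel bound $B$, and \eqref{eq:mean} gives $\Theta_\cF\le B$
a.e. Letting $N\to\infty$ in \eqref{eq:adm}, Fatou's lemma yields $\mu_\psi(\R^2)\le B$.

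(ii) Fix $f\in\cD$. Let $\rho_J(x)$ be the sum of the squared moduli of the coefficients of $D_JT_xf$
with respect to the low pass and vertical elements. For type (S2), put $\rho_J=0$. By (i) and Lemma
\ref{lem:uniform}, the mean of $\rho_J$ can be computed termwise from \eqref{eq:mean}. The function
$|\widehat{D_Jf}|^2$ is bounded by $Ca^{-3J/2}$ and supported in a strip $|\xi_2|\le X=Cb^J$. There
are $O(b^j)$ shears at scale $j$, and hence
\[
\mathbb M_x\rho_J(x)\le Ca^{-3J/2}\Bigl(1+\sum_{j\ge0}a^{2j}\int_{a^j|u|\le X}|\hat{\tilde\psi}|^2\Bigr)
\le Ca^{-3J/2}\bigl(1+X^2\mu_{\tilde\psi}(\R^2)\bigr)=O(b^{-J}).
\]
By Lemma \ref{lem:uniform}, the function $V(x)=\sum_{j,k\in\Z}Q_{j,k}(T_xf)$ is almost periodic. The
lower frame inequality for $D_JT_xf$ gives $A\|f\|^2\le V+\rho_J$ for all large $J$. Thus the almost
periodic function $\max\{A\|f\|^2-V,0\}$ has mean zero and vanishes. Taking $x=0$, we see that
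$\cF(\psi)$ has lower bound $A$.

Taking means gives $\int|\hat f|^2\Theta_\cF\ge A\|f\|^2$ for $f\in\cD$, so $\Theta_\cF\ge A$ a.e.
The same averaging, applied to the original system, gives $\Theta\ge A$ a.e. Finally, $\mu_\psi$ is
finite and $\int p^4d\mu_\psi<\infty$, so $\int p\,d\mu_\psi<\infty$. Letting $N\to\infty$ in
\eqref{eq:adm} now shows that $\mu_\psi(\R^2)\ge A$.

(iii) For $f,h\in\cD$ let
$V(x)=\sum_{j,k\in\Z}\sum_m\ip{T_xf}{\psi_{j,k,m}}\ip{\gamma_{j,k,m}}{T_xh}$. Define $\rho_J'$ like
$\rho_J$, using $h$ and the second system. The duality relation for $D_JT_xf$ and $D_JT_xh$ gives
\[
|V(x)-\ip fh|\le o(1)+\rho_J(x)+\rho_J'(x)\qquad\text{as }J\to\infty.
\]
Here the first term accounts for the pairs $(j,k)$ with $j+J<0$ or $w_{j+J,k}\ne1$, and it is uniform
in $x$ by Lemma \ref{lem:uniform}. So the almost periodic function $|V-\ip fh|$ has mean zero. Hence
$V(0)=\ip fh$, and this extends to $L^2(\R^2)$ by (i). \qed

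\subsection{Proofs of Results from Section \ref{sec:compact}}

\subsubsection{Proof of Lemma \ref{lem:Delta}}\label{subsec:proofDelta}

The functions $W$ and $W'$ are $O(|u|^{2M-2})$ at $0$ and decay rapidly at infinity. Hence, for
$t>0$,
\begin{equation}\label{eq:dyadic}
\sum_jg_1(a^{-j}t)\le C,\qquad \sum_jb^jW(a^{-j}t)\le C\sqrt t,\qquad
\sum_jb^{-j}|W'(a^{-j}t)|\le\frac C{\sqrt t}.
\end{equation}

(i) Let $u=a^{-j}\xi_1$. Then $|u|\sum_{|k|\le\lceil b^j\rceil}g_2(b^{-j}\xi_2+ku)$ is a Riemann sum
for the integral of $g_2$ over an interval which contains the one defining $I_j(\xi)$ and is longer
by at most $3|u|$. By \eqref{eq:g2}, it differs from $I_j(\xi)$ by at most
$|u|(\|g_2'\|_1+3\|g_2\|_\infty)\le C\eps|u|$. Multiply by $W(u)$, sum over $j$, and use
\eqref{eq:dyadic}.

(ii) The function $I_j$ has Lipschitz constant at most $C\eps b^{-j}$, and
$I_j(\xi)\le C\eps b^{-j}|\xi_1|$. Since $W(u)$ and $uW'(u)$ are bounded, the $j$th term of $F$ has
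Lipschitz constant at most $C\eps b^{-j}$. These constants are summable.

(iii) Clearly $\Delta\le1$. By symmetry we may assume that $\xi=(s,t)$ with $0\le t\le s$. Let
$H_j(x)=\int_{b^jv>x}g_2(v)\,dv$. Since $g_2$ is an even probability density,
\[
I_j(s,t)=1-H_j(s-t)-H_j(s+t),\qquad I_j(t,s)=H_j(s-t)-H_j(s+t).
\]
Using $\sum_{j\ge r}W(a^{-j}s)=\Lambda(a^{1-r}s)$, we obtain
\begin{align*}
\Delta(s,t)=1-\Lambda(as)&+\sum_{j\ge0}\bigl(W(a^{-j}s)-W(a^{-j}t)\bigr)H_j(s-t)\\
&+\sum_{j\ge0}\bigl(W(a^{-j}s)+W(a^{-j}t)\bigr)H_j(s+t).
\end{align*}
Only the sign of the first sum is in question. Put $H_{-1}=0$. Summation by parts turns this sum into
\[
\sum_{r\ge0}\bigl(H_r(s-t)-H_{r-1}(s-t)\bigr)\bigl(\Lambda(a^{1-r}s)-\Lambda(a^{1-r}t)\bigr).
\]
Both factors are nonnegative, so $\Delta\ge0$.

For the upper estimate, \eqref{eq:g2} gives $H_j(x)\le Cb^j/(\eps x)$. By \eqref{eq:dyadic}, the
second sum is at most $C/(\eps\sqrt s)$. The first sum vanishes if $t=s$, and otherwise it is at most
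\[
\frac C{\eps(s-t)}\int_t^s\sum_jb^{-j}|W'(a^{-j}x)|\,dx\le\frac{C(\sqrt s-\sqrt t)}{\eps(s-t)}
\le\frac C{\eps\sqrt s}.
\]
Finally, $1-\Lambda(as)\le C/\sqrt s$. \qed

\subsubsection{Proof of Theorem \ref{theo:lower}}\label{subsec:prooflower}

We keep the notation of \eqref{eq:eN} and put $\mu=\frac12(\mu_\psi+\mu_{\tilde\psi})$. By
Proposition \ref{prop:zoom}, and since every frame element has squared norm at most $B$,
\begin{equation}\label{eq:moments}
A\le\mu(\R^2)\le B,\qquad \int p^4\,d\mu\le\frac{LB}{2c_1c_2\log a}.
\end{equation}

(i) Apply \eqref{eq:seam} to $T_xe_N$ and take the means of finite subsums. As $|\hat e_N|$ is even
in each variable, \eqref{eq:eN} gives $\int\Omega\,d\mu\le B$, where
\[
\Omega=p\sum_{n\ge0}\bigl(\omega_N(z+(n-\delta)p)+\omega_N(z-(n-\delta)p)\bigr)
\]
and $\delta\in[0,1]$ depends on $u$. We claim that, with an absolute constant $C$,
\begin{equation}\label{eq:Omega}
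\Omega\ge1+\frac p{2N}\,\omega\Bigl(\frac zN\Bigr)-C\Bigl(\frac pN\Bigr)^4 .
\end{equation}
By scaling we may take $N=1$. The Euler--Maclaurin formula for the midpoint rule states that
\[
p\sum_{n\ge0}\omega\bigl(x+(n+\tfrac12)p\bigr)=\int_x^\infty\omega+\frac{p^2}{24}\,\omega'(x)
+O\bigl(p^4\|\omega^{(4)}\|_1\bigr).
\]
Apply it with $x=\pm z-(\delta+\frac12)p$, and recall that $\omega$ is even with integral $1$ and
satisfies $|\omega'|\le\omega$. For $p\le1$ this gives
\[
\Omega\ge1+\int_{z-p/2}^{z+p/2}\omega-Cp^2\omega(z)-Cp^4
\ge1+(e^{-p/2}-Cp)\,p\,\omega(z)-Cp^4 .
\]
This proves \eqref{eq:Omega} for $p$ below an absolute constant. For larger $p$, the right-hand side
of \eqref{eq:Omega} is negative once $C$ is large enough. Integrating \eqref{eq:Omega}, we obtain
\begin{equation}\label{eq:gap}
B-A\ge\frac1{2N}\int p\,\omega(z/N)\,d\mu-\frac C{N^4}\int p^4\,d\mu\qquad\text{for all }N>0.
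\end{equation}
The first integral is positive and increases with $N$. So the right-hand side is positive for
large $N$.

(ii) We first note that, if $\psi$ is supported in the unit square, then
\begin{equation}\label{eq:smallu}
\mu_\psi\{|u|\le u_0\}\le2u_0\,\mu_\psi(\R^2)\qquad\text{for all }u_0>0 .
\end{equation}
Indeed, since $\mu_\psi$ is finite, $\psi(\cdot,y)$ has integral zero for almost every $y$. Its
primitive is then supported in an interval of length $1$, and the Cauchy--Schwarz inequality gives
$\sup_u|\mathring\psi(u,y)/u|^2\le\int|\mathring\psi(u,y)/u|^2du$. Integration in $y$ proves
\eqref{eq:smallu}. The same holds for $\tilde\psi$.

We may assume that $B\le2A$. Integrate the inequality $\Theta\ge A$ over $[-X,X]^2$, where
$X=\sqrt L/c_0$. The low pass term contributes at most $LB/c_0^2\le2AX^2$. For $G\ge0$, the term
$(j,k)$ of $\Sigma[G]$ contributes at most $a^{3j/2}$ times the integral of $G$ over
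$\{a^j|u|\le X,\ b^j|v|\le3X\}$, because $|k|\le2b^j$. On this set,
$a^j\le X|u|^{-1}\min\{1,9X/z^2\}$. Summing over at most $5b^j$ shears and then over $j$, we find
\[
A\le C\int\min\{1,X^2/z^4\}\,d\mu\le C\mu\{|z|\le N\}+2CAX^2/N^4 .
\]
Thus $\mu\{|z|\le N\}\ge A/(2C)$ if $N$ exceeds a large constant multiple of $\sqrt X$. By
\eqref{eq:smallu} with a small constant $u_0$, we still have $\mu\{|z|\le N,\ |u|>u_0\}\ge A/(4C)$.
Now \eqref{eq:gap} and \eqref{eq:moments} give
\[
\frac BA-1\ge\frac1{C'N}-\frac{C'L}{c_1c_2N^4}.
\]
It remains to choose $N$ as a large constant multiple of $\max\{\sqrt X,(L/(c_1c_2))^{1/3}\}$.

(iii) Fix $\ell$. In \eqref{eq:oneshear}, keep only the terms with this $\ell$ and with $m_2=0$, and
average over horizontal translates of $f$. This gives
\[
\frac1{c_1}\int\Bigl|\int\hat f(u,v)\overline{\hat\psi^\ell(u,v)}\,dv\Bigr|^2du\le4(B-A)\|f\|^2 .
\]
Let $\hat f$ be the restriction of $\hat\psi^\ell$ to $E\times\R$, for an arbitrary measurable set
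$E$. It follows that $\int|\hat\psi^\ell(u,v)|^2dv\le4c_1(B-A)$ for almost every $u$. By Proposition
\ref{prop:zoom}(ii) and \eqref{eq:smallu},
\[
\frac A2\le\mu_\psi\{|u|>\tfrac14\}\le\frac{16L(B-A)}{c_2\log a},
\]
which is the claim. \qed

\subsubsection{Proof of Proposition \ref{prop:trace}}\label{subsec:prooftrace}

The function $\mathring\psi$ is continuous and vanishes for large $|y|$. Since $\mu_\psi$ is finite,
$\mathring\psi(0,y)=0$ for all $y$, and hence $|\mathring\psi(u,y)|\le C|u|$. The same is true of
$\gamma$.

We first assume that $\hat\varphi_1,\hat\varphi_2\in C_c^\infty(\R\setminus\{0\})$. For
$0<\tau\le1$, define $f_\tau\in L^2(\R^2)$ by
\[
\mathring f_\tau(u,y)=\tau^{-1/2}|u|\,\hat\varphi_1(u)\,\mathbf 1_{[0,\tau]}(uy),
\]
and define $h_\tau$ in the same way from $\varphi_2$. Then $\ip{f_\tau}{h_\tau}$ equals the
right-hand side of \eqref{eq:trace} for every $\tau$. The Fourier transform of $\psi_{j,k,m}$ in the
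first variable is
\[
b^{-j/2}\,\mathring\psi(a^{-j}u,b^jy-c_2m_2)\,e^{-2\pi ikb^{-j}uy}\,e^{-2\pi ia^{-j}c_1m_1u}.
\]
The substitution $\zeta=uy$ therefore gives
\[
\ip{f_\tau}{\psi_{j,k,m}}=\tau^{-1/2}\int_0^\tau Y_{j,m}(\zeta)\,b^{-j/2}e^{2\pi ikb^{-j}\zeta}\,d\zeta,
\]
where
\[
Y_{j,m}(\zeta)=\int\hat\varphi_1(u)\,\overline{\mathring\psi(a^{-j}u,b^j\zeta/u-c_2m_2)}\,
e^{2\pi ia^{-j}c_1m_1u}\,du .
\]
Note that $Y_{j,m}(0)=\ip{\varphi_1}{\theta_{j,m}}$. Define $Z_{j,m}$ in the same way from
$\varphi_2$ and $\gamma$.

The functions $b^{-j/2}e^{2\pi ikb^{-j}\zeta}$, $k\in\Z$, form an orthonormal basis on every interval
of length $b^j$. Hence, if $\tau\le b^j$,
\begin{equation}\label{eq:scalej}
\sum_{k,m}\ip{f_\tau}{\psi_{j,k,m}}\ip{\gamma_{j,k,m}}{h_\tau}
=\frac1\tau\int_0^\tau\sum_mY_{j,m}(\zeta)\overline{Z_{j,m}(\zeta)}\,d\zeta,
\end{equation}
and for all $\tau$,
\begin{equation}\label{eq:scalebound}
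\sum_{k}Q_{j,k}(f_\tau)\le(1+\tau b^{-j})\,\frac1\tau\int_0^\tau\sum_m|Y_{j,m}(\zeta)|^2\,d\zeta .
\end{equation}
The one-dimensional case of \eqref{eq:nu}, applied to the sum over $m_1$, yields
\begin{equation}\label{eq:Y}
\sum_m|Y_{j,m}(\zeta)|^2\le C(1+a^j)\int|\hat\varphi_1(u)|^2
\sum_{m_2}|\mathring\psi(a^{-j}u,b^j\zeta/u-c_2m_2)|^2\,du .
\end{equation}
The same estimate applies to $Y_{j,m}(\zeta)-Y_{j,m}(0)$. By the continuity of $\mathring\psi$, the
map $\zeta\mapsto(Y_{j,m}(\zeta))_m\in\ell^2$ is thus continuous at $0$, and likewise for $Z_{j,m}$.
So, as $\tau\to0$, the expression \eqref{eq:scalej} tends to the $j$th term on the left of
\eqref{eq:trace}.

It remains to dominate the sum over $j$. For $j\ge0$, the bound $|\mathring\psi(u,y)|\le C|u|$ shows
that \eqref{eq:Y} is at most $Ca^{-j}$. For $j<0$, average \eqref{eq:Y} over $\zeta\in[0,\tau]$ and
substitute $y=b^j\zeta/u$ for $\zeta$. Since $|u|$ is bounded above and below on the support of
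$\hat\varphi_1$, the average is at most
\[
\frac C{\tau b^j}\int_{|y|\le C\tau b^j}\sum_{m_2}\int_\R|\mathring\psi(a^{-j}u,y-c_2m_2)|^2\,du\,dy
\le Ca^j\sup_y\sum_{m_2}\|\psi(\cdot,y-c_2m_2)\|^2\le Ca^j .
\]
By \eqref{eq:scalebound}, we have $\sum_kQ_{j,k}(f_\tau)\le Cb^{-|j|}$ for all $j\in\Z$ and
$\tau\le1$. The same bound holds for $h_\tau$ and $\gamma$. Letting $\tau\to0$ in the duality relation
for $f_\tau$ and $h_\tau$, dominated convergence now gives \eqref{eq:trace}.

The same limit, taken in the Bessel inequality, gives
\[
\sum_{j,m}|\ip{\varphi_1}{\theta_{j,m}}|^2\le B\int|u|\,|\hat\varphi_1(u)|^2\,du,
\]
and similarly for $\vartheta_{j,m}$. Since $C_c^\infty(\R\setminus\{0\})$ is dense in
$L^2((1+|u|)\,du)$, the identity \eqref{eq:trace} extends to all
$\varphi_1,\varphi_2\in C_c^\infty(\R)$. \qed

\begin{thebibliography}{99}

\bibitem{BK45} R. P. Boas, Jr. and M. Kac, \emph{Inequalities for Fourier transforms of positive
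functions}, Duke Math. J. \textbf{12} (1945), 189--206.

\bibitem{CD04} E. J. Cand\`es and D. L. Donoho, \emph{New tight frames of curvelets and optimal
representations of objects with piecewise $C^2$ singularities}, Comm. Pure Appl. Math. \textbf{57}
(2004), 219--266.

\bibitem{Dau88} I. Daubechies, \emph{Orthonormal bases of compactly supported wavelets}, Comm. Pure
Appl. Math. \textbf{41} (1988), 909--996.

\bibitem{Gro11} P. Grohs, \emph{Continuous shearlet tight frames}, J. Fourier Anal. Appl.
\textbf{17} (2011), 506--518; arXiv:1001.1516.

\bibitem{GKL06} K. Guo, G. Kutyniok, and D. Labate, \emph{Sparse multidimensional representations
using anisotropic dilation and shear operators}, in: Wavelets and Splines (Athens, GA, 2005),
Nashboro Press, 2006, 189--201.

\bibitem{GL07} K. Guo and D. Labate, \emph{Optimally sparse multidimensional representation using
shearlets}, SIAM J. Math. Anal. \textbf{39} (2007), 298--318.

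\bibitem{GL13} K. Guo and D. Labate, \emph{The construction of smooth Parseval frames of shearlets},
Math. Model. Nat. Phenom. \textbf{8} (2013), 82--105.

\bibitem{Han12} B. Han, \emph{Nonhomogeneous wavelet systems in high dimensions}, Appl. Comput.
Harmon. Anal. \textbf{32} (2012), 169--196.

\bibitem{HZ15} B. Han and X. Zhuang, \emph{Smooth affine shear tight frames with MRA structure},
Appl. Comput. Harmon. Anal. \textbf{39} (2015), 300--338; arXiv:1308.6205.

\bibitem{HLW02} E. Hern\'andez, D. Labate, and G. Weiss, \emph{A unified characterization of
reproducing systems generated by a finite family, II}, J. Geom. Anal. \textbf{12} (2002), 615--662.

\bibitem{Hou12} R. Houska, \emph{The nonexistence of shearlet scaling functions}, Appl. Comput.
Harmon. Anal. \textbf{32} (2012), 28--44.

\bibitem{KKL12} P. Kittipoom, G. Kutyniok, and W.-Q Lim, \emph{Construction of compactly supported
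shearlet frames}, Constr. Approx. \textbf{35} (2012), 21--72. Numbering as in arXiv:1003.5481.

\bibitem{KLL12} G. Kutyniok, J. Lemvig, and W.-Q Lim, \emph{Compactly supported shearlets}, in:
Approximation Theory XIII (San Antonio, 2010), Springer, 2012; arXiv:1009.4359.

\bibitem{KL11} G. Kutyniok and W.-Q Lim, \emph{Compactly supported shearlets are optimally sparse},
J. Approx. Theory \textbf{163} (2011), 1564--1589.

\bibitem{KL16} G. Kutyniok and W.-Q Lim, \emph{Dualizable shearlet frames and sparse approximation},
Constr. Approx. \textbf{44} (2016), 53--86; arXiv:1411.2303.

\bibitem{Lau02} R. S. Laugesen, \emph{Translational averaging for completeness, characterization and
oversampling of wavelets}, Collect. Math. \textbf{53} (2002), 211--249.

\bibitem{Lim13} W.-Q Lim, \emph{Nonseparable shearlet transform}, IEEE Trans. Image Process.
\textbf{22} (2013), 2056--2065.

\bibitem{New64} D. J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J. \textbf{11}
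(1964), 11--14.

\bibitem{RN12} K. N. Rasmussen and M. Nielsen, \emph{Compactly supported curvelet-type systems},
J. Funct. Spaces Appl. (2012).

\end{thebibliography}

\end{document}
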